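\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{Spherical friezes from the fewest measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

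\begin{abstract}
Waddle's spherical friezes recover $n$ points on a 2-sphere from about $3n$ measurements by rational formulas. We give explicit formulas, with a Laurent property, that use $2n-2$ measurements: the squared distances on a traversing path and one further entry of the frieze. No shorter list of real polynomial measurements suffices. We then determine the cost of using few measurements. With $2n-3+r$ squared distances, the least possible degree of the formulas is $2^{n/r}$ up to a factor $O(n/r)$, and their least possible length is $2^{\Theta(n/r)}$. Thus formulas of polynomial length exist precisely when $2n+\Omega(n/\log n)$ squared distances may be measured.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
The shape of a configuration of $n$ points on a two-dimensional sphere depends on $2n-3$ parameters. Waddle~\cite{W} asked for $O(n)$ measurements from which every pairwise distance can be obtained by adding, subtracting, multiplying and dividing. Building on the Euclidean theory of Fomin and Setiabrata~\cite{FS}, she gave two answers. Both start from the $2n-3$ squared distances in a triangulated polygon. Spherical Heronian friezes add a signed measurement for each triangle, for a total of $3n-5$ inputs. Spherical Cayley--Menger friezes add further squared distances, and propagate from $3n-4$ entries.

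This leaves two questions. How many measurements are really needed? And how complicated must the formulas become as measurements are removed? We show that the answer to the first question is $2n-2$. We answer the second, with matching upper and lower bounds on the exponent, for every number of squared distances between $2n-2$ and $3n-6$.

For squared distances alone, the number $2n-2$ is familiar from generic global rigidity~\cite{H,C,JJ}, a theory that transfers from the plane to the sphere~\cite{CW}. Jackson and Owen~\cite[Section~6]{JO2} showed that the missing squared distances in a generic globally rigid plane framework are rational functions of the given ones. We claim no novelty for such existence statements. Our subject is the formulas themselves: their denominators, where they are valid, and above all their size. Particular relations among $2n-2$ squared distances in the plane have been computed by Mali\'c and Streinu~\cite{MS}, but we know of no earlier lower bound on the size of reconstruction formulas that covers all choices of measured pairs.

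\subsection*{Main results}
Let $\bfS$ be a sphere of radius $R$ and curvature $K=1/R^2$, centered at the origin, and let $\Aut(\bfS)$ be its rotation group. Throughout, $n\ge4$. For a \emph{polygon} $(A_1,\dots,A_n)\in\bfS^n$ we use the measurements of~\cite{W}:
\[
x_{ij}=\lr{A_i-A_j,A_i-A_j},\qquad
S^K(A_i,A_j,A_k)=\tfrac2R\det(A_i,A_j,A_k).
\]
We put $\overline{x}_{ij}=1-\frac K4x_{ij}$.

\begin{definition}\label{def: complete}
A \emph{polynomial measurement} is an $\Aut(\bfS)$-invariant polynomial function on $\bfS^n$. A list $f$ of polynomial measurements is \emph{complete} if for all $i<j$ there are polynomials $P_{ij},Q_{ij}$ with
\begin{equation}\label{eq: formulas}
x_{ij}=\frac{P_{ij}(f)}{Q_{ij}(f)},\qquad Q_{ij}(f)\not\equiv0 \text{ on }\bfS^n.
\end{equation}
The \emph{degree} of these formulas is the largest degree of a $P_{ij}$ or $Q_{ij}$.
\end{definition}

A traversing path in a spherical frieze corresponds to a triangulation of the $n$-gon in which exactly two vertices lie on no diagonal. We call these vertices its \emph{ends}. In~\cite[Section~6]{W}, a Cayley--Menger frieze is recovered from a traversing path together with a whole second path. Our first result replaces the second path by a single entry.

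\begin{theorem}[cf.~Theorems~\ref{thm: braces} and~\ref{thm: minimum}, Proposition~\ref{prop: oriented}]\label{thm: A}
Let $G$ be the triangulation of a traversing path, let $C,D$ be its ends, and let $V$ be a neighbor of $D$.
\begin{enumerate}
\item The $2n-3$ squared distances in $G$ and the squared distance from $C$ to $D$ form a complete list. Every $x_{ij}$ is a polynomial in these data divided by
\[
\Delta\prod_d x_d\,\overline{x}_d ,
\]
where $d$ runs over the diagonals of $G$ and $\Delta$ is one explicit polynomial. If $x_d\overline x_d\ne0$ for the diagonals of $G$ and $S^K\ne0$ for its triangles, then $\Delta$ vanishes exactly when the data fail to determine all the distances.
\item The $2n-3$ squared distances in $G$ and the single number $S^K(C,V,D)$ determine all the measurements $x_{ij}$ and $S^K$ by rational formulas.
\item No list of fewer than $2n-2$ real polynomial measurements is complete.
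\end{enumerate}
\end{theorem}

The formulas in Theorem~\ref{thm: A} have exponential degree. Our main result shows that this cannot be avoided, and describes how the degree falls as measurements are added. We also measure formulas by their length. The \emph{length} of an expression built with $+,-,\times,\div$ is the number of occurrences of inputs and constants in it. Division by a function that vanishes identically on $\bfS^n$ is not allowed.

\begin{definition}
Consider all complete lists of $2n-3+r$ squared distances. Let $\delta(n,r)$ be the least degree of formulas~\eqref{eq: formulas} for such a list. Let $\ell(n,r)$ be the least $\ell$ such that, for some such list, every $x_{ij}$ has an expression of length at most $\ell$.
\end{definition}

\begin{theorem}[cf.~Theorem~\ref{thm: upper} and Corollary~\ref{cor: lower}]\label{thm: B}
Let $1\le r\le n-3$ and $k=\lceil (n-3)/r\rceil$. Then
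\[
2^{k-5}\le\delta(n,r)\le 10k\,2^k
\qquad\text{and}\qquad
2^{k-5}\le\ell(n,r)\le 2^{O(k)}.
\]
The list that gives the upper bounds admits an algorithm that uses $O(4^kn)$ arithmetic operations and then returns any requested $x_{ij}$ in $O(1)$ more.
\end{theorem}

All implied constants are absolute. In particular, for each fixed $\epsilon>0$, a list of at most $(2+\epsilon)n$ squared distances supports formulas of bounded length and an algorithm with $O(n)$ operations. Theorem~\ref{thm: B} also locates the threshold for polynomial complexity.

\begin{corollary}
Let $1\le r(n)\le n-3$. Each of $\delta(n,r(n))$ and $\ell(n,r(n))$ is bounded by a polynomial in $n$ if and only if $r(n)=\Omega(n/\log n)$. Each is bounded by a constant if and only if $r(n)=\Omega(n)$.
\end{corollary}

Both solutions in~\cite{W} supplement independent squared distances by extra measurements. Our lower bound applies to every solution of this kind, whatever the extra measurements are.

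\begin{theorem}[proved in Section~\ref{sec: lower}]\label{thm: C}
Suppose that a complete list consists of some algebraically independent squared distances and $r\ge1$ arbitrary polynomial measurements $w_1,\dots,w_r$. If all $P_{ij}$ and $Q_{ij}$ have degree at most $\delta$ in the variables $w_1,\dots,w_r$, where $\delta\ge1$, then
\[
\delta\ge\tfrac1{16}\,2^{(n-3)/r}.
\]
\end{theorem}

For $r\le n-3$ this is sharp up to an absolute constant: the formulas of Theorem~\ref{thm: upper} have degree less than $2^{k+1}$ in their $r$ extra inputs. Remark~\ref{rem: limits} explains what the lower bound does not cover.

\subsection*{Structure of the paper}
Section~\ref{sec: strips} computes the distance between the ends of a strip of spherical triangles. In Section~\ref{sec: braces} we invert this computation and apply the result to friezes. Section~\ref{sec: minimum} rules out $2n-3$ measurements. The upper bounds in Theorem~\ref{thm: B} are proved in Section~\ref{sec: upper}, and the lower bounds in Section~\ref{sec: lower}.

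\section{Strips of spherical triangles}\label{sec: strips}

Rescaling multiplies the measurements by constants, so we take $R=K=1$. As in~\cite{W}, we allow complex points. Thus $\bfS=\{A\in\C^3:\lr{A,A}=1\}$ for the standard bilinear form, and $\Aut(\bfS)=SO_3(\C)$. The variety $\bfS^n$ is irreducible and its real points are Zariski dense, so this does not affect Definition~\ref{def: complete}.

It is convenient to replace squared distances by the scalar products
\[
g_{ij}=\lr{A_i,A_j}=1-\tfrac12x_{ij},\qquad\text{so that}\qquad 1-g_{ij}^2=x_{ij}\overline x_{ij}.
\]
This affine substitution does not change degrees. We use two standard facts. A symmetric matrix with unit diagonal is the Gram matrix $(g_{ij})$ of a polygon if and only if its rank is at most~$3$. The squared distances among $v\ge2$ points generate a field of transcendence degree $2v-3$.

Write $[U,V,W]=\det(U,V,W)$. For an oriented triangle $T=(U,V,W)$ put $s_T=[U,V,W]=\frac12S^K(U,V,W)$. Taking the Gram determinant gives the spherical Heron equation in the form
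\begin{equation}\label{eq: heron}
s_T^2=H_T:=1+2gpq-g^2-p^2-q^2,
\end{equation}
where $g=\lr{U,V}$, $p=\lr{U,W}$ and $q=\lr{V,W}$.

\begin{lemma}\label{lem: triangle}
With this notation, put $s=s_T$, $\alpha=p-gq$ and $\beta=q-gp$. Then
\begin{align}
(1-g^2)\,W&=\alpha U+\beta V+s\,U\times V,\label{eq: W}\\
(1-g^2)\,U\times W&=\beta\,U\times V+s\,(gU-V),\label{eq: UW}\\
(1-g^2)\,W\times V&=\alpha\,U\times V+s\,(gV-U).\label{eq: WV}
\end{align}
Conversely, let $U,V\in\bfS$ with $g^2\ne1$, and let $p,q,s\in\C$ satisfy~\eqref{eq: heron}. Then~\eqref{eq: W} defines a point $W\in\bfS$ with these measurements.
\end{lemma}

\begin{proof}
By continuity we may assume $g^2\neq1$, so that $U,V,U\times V$ is a basis. The scalar products of the right side of~\eqref{eq: W} with these vectors are $(1-g^2)p$, $(1-g^2)q$ and $(1-g^2)s$. This proves~\eqref{eq: W}, and cross products with $U$ and $V$ give the other two identities. In the converse, the same calculation shows that $W$ has the stated measurements, and $(1-g^2)\lr{W,W}=\alpha p+\beta q+s^2=1-g^2$.
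\end{proof}

\begin{definition}
A \emph{strip} with $m\ge1$ diagonals is a sequence of oriented triangles $T_0,\dots,T_m$ on $m+3$ vertices. For $i\ge1$, the triangle $T_i$ is obtained by joining a new vertex to a side $d_i$ of $T_{i-1}$, and the \emph{diagonals} $d_1,\dots,d_m$ are distinct. The \emph{ends} of the strip are the vertex $C$ of $T_0$ not on $d_1$ and the vertex $D$ of $T_m$ not on $d_m$. The pair $CD$ is its \emph{brace}. See Figure~\ref{fig: strip}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw (0,0)--(1,1.2)--(5,1.2)--(4,0)--cycle;
\draw (1,1.2)--(2,0)--(3,1.2)--(4,0);
\draw[dashed] (0,0)--(5,1.2);
\foreach \x/\y in {0/0,1/1.2,2/0,3/1.2,4/0,5/1.2} \fill (\x,\y) circle (1.3pt);
\node[left] at (0,0) {$C$};
\node[right] at (5,1.2) {$D$};
\node at (1,0.6) {$T_0$};
\node at (2,0.87) {$T_1$};
\node at (3,0.33) {$T_2$};
\node at (4,0.6) {$T_3$};
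\end{tikzpicture}
\caption{A strip with three diagonals, and its brace.}
\label{fig: strip}
\end{figure}

If $G$ is a triangulation of a convex $n$-gon and $ij$ is a chord not in $G$, then the triangles crossed by $ij$ form a strip with brace $ij$.

\begin{lemma}[cf.~{\cite[Section~4]{W}}]\label{lem: signs}
Assign numbers $g_e$ to the edges of a strip or a triangulated polygon, with $g_d^2\ne1$ on the diagonals. Then every choice of square roots $s_T$ of the numbers $H_T$ is realized by points on $\bfS$.
\end{lemma}

\begin{proof}
Realize the Gram matrix of one triangle, and negate its three vertices if the determinant has the wrong sign. Add the other vertices one at a time by Lemma~\ref{lem: triangle}.
\end{proof}

Fix a strip, and write $s_i=s_{T_i}$ and $H_i=H_{T_i}$. Let $\C[g]$ be the polynomial ring in the edge variables, and put
\[
\cA=\C[g][\sigma_0,\dots,\sigma_m]/(\sigma_i^2-H_i),\qquad
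\Pi=\prod_{i=1}^m(1-g_{d_i}^2).
\]
For $I\subseteq\{0,\dots,m\}$ let $\sigma_I$, $s_I$, $H_I$ denote the products over $i\in I$. Each $F\in\cA$ is uniquely a sum $\sum_IF_I\sigma_I$ with $F_I\in\C[g]$. We call $F$ \emph{even} if only sets of even size occur. We put $\deg F=\max_I(\deg F_I+2|I|)$. Since $\deg H_i=3\le 4$, the degree of a product is at most the sum of the degrees.

A sign vector $\eps\in\{\pm1\}^{m+1}$ acts on $\cA$ by $\sigma_i\mapsto\eps_i\sigma_i$, and we write $F^\eps$ for the image of $F$. Substituting $\sigma_i=s_i$ turns $F$ into a function $F(s)$ on $\bfS^{m+3}$. This substitution is injective. Indeed, if $F(s)\equiv0$, then Lemma~\ref{lem: signs} shows that for generic $g$ we have $\sum_IF_I\eps_Is_I=0$ for all $\eps$, so every $F_I$ is zero.

\begin{proposition}\label{prop: transfer}
Let $V$ be an endpoint of $d_m$. There are $F,F'\in\cA$ with
\[
\Pi\,\lr{C,D}=F(s),\qquad \Pi\,[C,V,D]=F'(s).
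\]
The element $F$ is even and has degree at most $3m+1$. The only sign vectors fixing $F$ are $\pm\one$, where $\one=(1,\dots,1)$, and the only one fixing $F'$ is $\one$.
\end{proposition}

\begin{proof}
Let $d_{m+1}$ be the side $VD$. Order the endpoints of $d_i=(U_i,V_i)$ so that $d_{i+1}$ is $(U_i,W_i)$ or $(W_i,V_i)$, where $W_i$ is the new vertex of $T_i$. Reversing the orientation of $T_i$ only negates $\sigma_i$, so we may assume that $s_0=[C,U_1,V_1]$ and $s_i=[U_i,V_i,W_i]$ for $i\ge1$.

We construct $a_i,b_i,c_i\in\cA$ whose values are $\lr{C,U_i}$, $\lr{C,V_i}$, $[C,U_i,V_i]$, each multiplied by $\prod_{j<i}(1-g_{d_j}^2)$. Here $a_1,b_1$ are edge variables and $c_1=\sigma_0$. Take scalar products of~\eqref{eq: W}--\eqref{eq: WV} with $C$, with $g,\alpha,\beta$ referring to $T_i$. In the two cases, $(a_{i+1},b_{i+1},c_{i+1})$ is respectively
\begin{equation}\label{eq: recurrence}
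\begin{aligned}
&\bigl((1-g^2)a_i,\ \ \alpha a_i+\beta b_i+\sigma_ic_i,\ \ \beta c_i+\sigma_i(ga_i-b_i)\bigr),\\
&\bigl(\alpha a_i+\beta b_i+\sigma_ic_i,\ \ (1-g^2)b_i,\ \ \alpha c_i+\sigma_i(gb_i-a_i)\bigr).
\end{aligned}
\end{equation}
By induction, $a_i,b_i,c_i$ involve only $\sigma_0,\dots,\sigma_{i-1}$; the elements $a_i,b_i$ are even of degree at most $3i-2$; and $c_i$ is odd of degree at most $3i-1$. We take $F=\alpha a_m+\beta b_m+\sigma_mc_m$ and $F'=\pm c_{m+1}$.

We claim that if $\eps$ fixes $c_i$, then $\eps_0=\dots=\eps_{i-1}=1$. This is clear for $i=1$. If $\eps$ fixes $c_{i+1}$, it fixes the part free of $\sigma_i$, which is $c_i$ times a nonzero element of $\C[g]$. Hence $\eps_0=\dots=\eps_{i-1}=1$. The coefficient of $\sigma_i$ is nonzero, because neither $\lr{C,gU_i-V_i}$ nor $\lr{C,gV_i-U_i}$ vanishes identically. Hence $\eps_i=1$ too. This proves the claim, and with it the statement about $F'$.

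Finally, suppose that $\eps$ fixes $F$. As $F$ is even, we may replace $\eps$ by $-\eps$ and assume $\eps_m=1$. Then $\eps$ fixes $c_m$, so $\eps=\one$.
\end{proof}

\begin{remark}
The Laurent property of $\lr{C,D}$ as a function of $g$ and $s$ is due to Waddle~\cite[Section~5]{W}; see~\cite[Section~4]{FS} for the plane. What we need in addition is the degree bound and the behavior under sign changes.
\end{remark}

\section{Friezes from a traversing path and one more entry}\label{sec: braces}

By Proposition~\ref{prop: transfer}, the brace of a generic strip distinguishes the $2^m$ ways of folding the strip along its diagonals. Searching through such foldings is the basis of the branch-and-prune method of distance geometry~\cite{LLMM}. To replace the search by a formula, we use the classical device of Lagrange and Kronecker for expressing solutions in terms of a separating function, cf.~\cite{Ro}.

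\begin{definition}\label{def: resolvent}
Let $t$ be an indeterminate. The \emph{resolvent} of a strip is
\[
\Lambda=\prod_{\eps_0=1,\ \eps\ne\one}(\Pi t-F^\eps)=\sum_{|I|\text{ even}}\Lambda_I\sigma_I\in\cA[t].
\]
We put $\Delta=\Lambda_\varnothing\in\C[g,t]$.
\end{definition}

There are $2^m-1$ factors, each of degree at most $3m+1$ if $t$ has degree one. Therefore
\begin{equation}\label{eq: degrees}
\deg\Lambda_I\le(3m+1)(2^m-1)-2|I|,\qquad \deg_t\Lambda_I\le2^m-1.
\end{equation}

\begin{proposition}\label{prop: resolvent}
Place the vertices of the strip anywhere on $\bfS$, and set $t=\lr{C,D}$. Then
\begin{equation}\label{eq: delta}
2^m\Delta=\prod_{\eps_0=1,\ \eps\ne\one}\bigl(F(s)-F(\eps s)\bigr),
\end{equation}
and for every $I$ of even size,
\begin{equation}\label{eq: key}
\Lambda_Is_I=\Delta,\qquad\text{hence}\qquad \Delta\,s_I=H_I\Lambda_I.
\end{equation}
The function $\Delta$ does not vanish identically. Given numerical values of $g$ and $t$, all the $\Lambda_I$ can be computed in $O(m4^m)$ arithmetic operations.
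\end{proposition}

\begin{proof}
We have $\Pi t=F(s)$. Evaluate $\Lambda$ at $\sigma=\eta s$, where $\eta$ is a sign vector. For $\eta=\pm\one$ we get the right side of~\eqref{eq: delta}. For any other $\eta$ we get zero, because the factor indexed by $\eps=\pm\eta$ vanishes. For $|I|$ even, orthogonality of characters now gives
\[
\Lambda_Is_I=2^{-m-1}\sum_\eta\eta_I\Lambda(\eta s)=2^{-m}\Lambda(s).
\]
This proves~\eqref{eq: delta} and~\eqref{eq: key}. No factor in~\eqref{eq: delta} vanishes identically, by Proposition~\ref{prop: transfer}, and $\bfS^{m+3}$ is irreducible. So $\Delta\not\equiv0$.

Once the numbers $H_I$ are tabulated, a multiplication in $\cA$ with numerical coefficients costs $O(4^m)$ operations. The recurrence~\eqref{eq: recurrence} produces $F$ in $O(m)$ multiplications. Let $\iota_j$ be the automorphism that negates $\sigma_j$. Put $N_0=\Pi t-F$ and $N_j=N_{j-1}\,\iota_j(N_{j-1})$. Then $\Lambda=\prod_{j=1}^m\iota_j(N_{j-1})$, which takes $O(m)$ further multiplications.
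\end{proof}

\begin{example}
For $m=1$, with the orientations used in the proof of Proposition~\ref{prop: transfer}, we have $F=F_\varnothing+\sigma_0\sigma_1$ and $\Lambda=(\Pi t-F_\varnothing)+\sigma_0\sigma_1$. So~\eqref{eq: key} reads $s_0s_1=\Pi t-F_\varnothing$. Up to normalization, this is the identity in~\cite[Section~6]{W} between a product of two measurements $S^K$ and a partial derivative of the Cayley--Menger determinant.
\end{example}

We can now treat any triangulation with any set of added chords.

\begin{theorem}\label{thm: braces}
Let $G$ be a triangulation of the $n$-gon, and let $B$ be a set of chords not in $G$. For $b\in B$, let $\Delta_b$ be the polynomial $\Delta$ of the strip with brace $b$.
\begin{enumerate}
\item The list $(x_e)_{e\in G\cup B}$ is complete if and only if every diagonal of $G$ is crossed by a member of $B$.
\item In that case, for all $i,j$ the product
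\[
x_{ij}\ \prod_{b\in B}\Delta_b\ \prod_{d}x_d\overline x_d,
\]
with $d$ running over the diagonals of $G$, is a polynomial in this list.
\item Suppose that every diagonal of $G$ is crossed by exactly one member of $B$. Consider a polygon with $x_d\overline x_d\ne0$ and $H_T\ne0$ for all diagonals $d$ and triangles $T$ of $G$. Its values $(x_e)_{e\in G\cup B}$ determine all its squared distances if and only if every $\Delta_b$ is nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a diagonal $d$ is not crossed. Reflect the vertices on one side of $d$ in the plane spanned by the endpoints of $d$. This birational involution of $\bfS^n$ preserves the list but not all distances, so the list is not complete.

Now suppose that every diagonal is crossed. We prove (2), which implies completeness. By Proposition~\ref{prop: transfer}, it suffices to show that $s_I\prod_b\Delta_b$ is a polynomial in the list whenever $I$ is a set of triangles of even size. The dual graph of $G$ is connected, so $I$ is a symmetric difference of pairs of adjacent triangles. Each such pair lies in the strip of some $b$. Thus $I$ is the symmetric difference of sets $I_b$ of even size, one in each of these strips. By~\eqref{eq: key},
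\[
s_I\prod_b\Delta_b=\Bigl(s_I\prod_bs_{I_b}\Bigr)\prod_b\Lambda^{b}_{I_b},
\]
where $\Lambda^b$ is the resolvent of the strip of $b$. Each $s_T$ occurs an even number of times in the parentheses, so that factor is a monomial in the $H_T$. This proves (1) and (2).

The ``if'' part of (3) follows from (2). Conversely, let $\Delta_b=0$. By~\eqref{eq: delta}, some nonconstant sign vector $\eps$ on the strip of $b$ satisfies $F(\eps s)=F(s)$. The dual graph is a tree, so $\eps$ extends to all triangles of $G$ without changing sign across any diagonal not crossed by $b$. It is then constant on the strip of every other member of $B$. By Lemma~\ref{lem: signs}, there is a polygon with the same edge variables and with triangle measurements $\eps s$. It has the same values $(x_e)_{e\in G\cup B}$. But $s_Ts_{T'}\ne0$ changes sign for some adjacent triangles $T,T'$. By the case $m=1$, the distance between the ends of the strip $T,T'$ changes.
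\end{proof}

For a traversing path, $G$ is itself a strip, and $B=\{CD\}$ gives Theorem~\ref{thm: A}(1). Orientation can be recovered without lengthening the list.

\begin{proposition}\label{prop: oriented}
All measurements $x_{ij}$ and $S^K$ of the vertices of a strip are rational functions of the squared lengths of its edges and the number $S^K(C,V,D)$.
\end{proposition}

\begin{proof}
Put $\Lambda'=\prod_{\eps\ne\one}(\Pi t-(F')^\eps)$, with $\eps$ now running through all of $\{\pm1\}^{m+1}\setminus\{\one\}$, and set $t=[C,V,D]$. Then $\Lambda'(\eta s)=0$ for all $\eta\ne\one$, while $\Lambda'(s)\not\equiv0$ by Proposition~\ref{prop: transfer}. As before, $\Lambda'_Is_I=2^{-m-1}\Lambda'(s)$, this time for all $I$. Hence $s_i=H_i\Lambda'_{\{i\}}/\Lambda'_\varnothing$. Repeated use of~\eqref{eq: W} now gives the coordinates of all vertices in the basis $U_1,V_1,U_1\times V_1$, whose Gram matrix and determinant are known.
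\end{proof}

\begin{remark}
Under the nonvanishing conditions of~\cite[Sections~4 and~6]{W}, every spherical Heronian frieze and every coherent spherical Cayley--Menger frieze comes from a polygon. The squared distance from $C$ to $D$ is an entry of the latter. The number $S^K(C,V,D)$ is, up to sign, an entry of the former, since $VD$ is a side of the polygon. So a generic frieze of either kind is determined by the squared distances on any traversing path and one more entry.
\end{remark}

\section{The minimal number of measurements}\label{sec: minimum}

A dimension count leaves open the possibility of a complete list with $2n-3$ members. Compactness of the real sphere excludes it. For squared distances, a related compactness argument is due to Hendrickson~\cite{H}.

\begin{theorem}\label{thm: minimum}
A complete list of polynomial measurements with real coefficients has at least $2n-2$ members.
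\end{theorem}

\begin{proof}
Put $N=2n-3$, and suppose that a complete list $f$ has at most $N$ members. Comparing transcendence degrees, we see that it has exactly $N$ members and that they are algebraically independent. Taking real or imaginary parts in the identity
\begin{equation}\label{eq: cleared}
Q_{ij}(f)\,x_{ij}=P_{ij}(f)
\end{equation}
and cancelling common factors, we may assume that $P_{ij}$ and $Q_{ij}$ are real and coprime. Their common zeros then form a set of dimension at most $N-2$.

Let $X$ be the compact manifold of real polygons. The set $f(X)\subset\R^N$ is compact and semialgebraic, and it has nonempty interior by algebraic independence. Its boundary separates $\R^N$, and so has dimension at least $N-1$. The polygons that lie on a great circle contribute to $f(X)$ a set of dimension at most $n-1$, and $n-1\le N-2$ because $n\ge4$. We can therefore choose a polygon $\mathbf A\in X$, not on a great circle, such that $f(\mathbf A)$ is a boundary point of $f(X)$ and is not a common zero of any pair $P_{ij},Q_{ij}$.

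By~\eqref{eq: cleared}, no $Q_{ij}$ vanishes at $f(\mathbf A)$. So near $\mathbf A$ the map $x=(x_{ij})$ is a smooth function of $f$. The vertices of $\mathbf A$ span $\R^3$, so the kernel of $dx$ at $\mathbf A$ consists of the infinitesimal rotations, and $dx$ has rank $N$. Hence $df$ has rank $N$ at $\mathbf A$. But then $f(\mathbf A)$ is an interior point of $f(X)$, a contradiction.
\end{proof}

\section{Short formulas}\label{sec: upper}

With $r$ braces at our disposal, we use $r$ short strips that share their first triangle. Gluing along a common triangle is the pattern used by Borcea and Streinu~\cite{BS} for a different purpose, the construction of graphs with many realizations. Each of our strips will be a \emph{fan}, that is, a strip of the form $T_i=(V,W_i,W_{i+1})$ for $0\le i\le m$.

We first show that the resolvent of a fan can be written down compactly. The passage from power sums to elementary symmetric functions by a truncated exponential and interpolation is a standard technique in algebraic complexity; see, for example,~\cite{AW}.

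\begin{lemma}\label{lem: fan}
For a fan with $m$ diagonals, each $\Lambda_I$ has an expression in $g$ and $t$ of length $2^{O(m)}$, with rational constants.
\end{lemma}

\begin{proof}
Put $p_i=\lr{V,W_i}$ and $q_i=\lr{W_i,W_{i+1}}-p_ip_{i+1}$. Rotate so that $V=(0,0,1)$, write $W_i=(\xi_i,\zeta_i,p_i)$, and let $z_i^\pm=\xi_i\pm\sqrt{-1}\,\zeta_i$. Then $z_i^+z_i^-=1-p_i^2$ and $z_i^\mp z_{i+1}^\pm=q_i\pm\sqrt{-1}\,s_i$. Multiplying over $i$ gives
\[
F=\Pi\,p_0p_{m+1}+\tfrac12(Z_++Z_-),\qquad
Z_\pm=\prod_{i=0}^m\bigl(q_i\pm\sqrt{-1}\,\sigma_i\bigr).
\]

Let $\nu=2^m$, and call an expression \emph{short} if its length is $\nu^{O(1)}$. For $b+c<\nu$, the element
\[
\bigl(q_i+\sqrt{-1}\,\sigma_i\bigr)^b\bigl(q_i-\sqrt{-1}\,\sigma_i\bigr)^c
\]
has the form $\phi+\sqrt{-1}\,\sigma_i\psi$, where $\phi,\psi$ are integer polynomials of degree less than $\nu$ in the two quantities $q_i,H_i$. For $|I|$ even, the coefficient of $\sigma_I$ in $Z_+^bZ_-^c$ is, up to sign, a product of $m+1$ such polynomials. By the trinomial theorem, every coefficient $(F^a)_I$ of a power $F^a$ with $a<\nu$ has a short expression.

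Define $e_b$ by $\prod_{\eps_0=1}(1-zF^\eps)=\sum_be_bz^b$. The $a$th power sum of these $\nu$ elements $F^\eps$ is $\nu\,(F^a)_\varnothing$. So for $b<\nu$, the element $e_b$ is the coefficient of $z^b$ in
\[
\sum_{j=0}^{\nu-1}\frac1{j!}\Bigl(-\nu\sum_{a=1}^{\nu-1}\frac{(F^a)_\varnothing}{a}\,z^a\Bigr)^j .
\]
This polynomial has degree less than $\nu^2$ in $z$, so its coefficients are fixed rational linear combinations of its values at $z=1,\dots,\nu^2$. Hence $e_b\in\C[g]$ has a short expression. Finally, dividing $\sum_b e_bz^b$ by $1-zF$ shows that
\[
\Lambda_I=\sum_{a+b\le\nu-1}e_b\,(F^a)_I\,(\Pi t)^{\nu-1-a-b},
\]
which is short.
\end{proof}

\begin{theorem}\label{thm: upper}
Let $1\le r\le n-3$ and $k=\lceil(n-3)/r\rceil$. There is a complete list of $2n-3$ algebraically independent squared distances and $r$ further squared distances with the following properties.
\begin{enumerate}
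\item It has formulas of degree at most $10k2^k$, whose degree in the $r$ further inputs is less than $2^{k+1}$.
\item Every $x_{ij}$ has an expression of length $2^{O(k)}$.
\item After $O(4^kn)$ arithmetic operations, each $x_{ij}$ can be computed in $O(1)$ more.
\end{enumerate}
\end{theorem}

\begin{proof}
Divide $A_4,\dots,A_n$ into $r$ nonempty groups of size at most $k$. Given a group of size $m$, name its members $W_2,\dots,W_{m+1}$, and form the fan with $V=A_3$, $W_0=A_1$ and $W_1=A_2$. Measure the edges and the braces of these $r$ fans. There are $3+2(n-3)$ edges, whose squared lengths are algebraically independent by Lemma~\ref{lem: triangle}, and $r$ braces.

Let $M$ be the Gram matrix of $A_1,A_2,A_3$, which is known. Let $v_i$ be the column vector $(g_{1i},g_{2i},g_{3i})^{\mathsf T}$. Then
\begin{equation}\label{eq: frame}
g_{ij}=v_i^{\mathsf T}M^{-1}v_j,
\end{equation}
so it suffices to find $v_i$ for $i\ge4$.

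Work in the fan containing $A_i$, and let $a\in\{1,2,3\}$. The pair $A_aA_i$ is either an edge of this fan or the brace of a substrip. By Proposition~\ref{prop: transfer}, after multiplying by the missing factors of $\Pi$, we have $\Pi\,g_{ai}=J(s)$ for an even $J\in\cA$ of degree at most $3m+1$. By~\eqref{eq: key},
\begin{equation}\label{eq: coordinates}
g_{ai}=\frac{\sum_IJ_IH_I\Lambda_I}{\Pi\,\Delta}.
\end{equation}
Here $\deg J_I\le3m+1-2|I|$ and $\deg H_I=3|I|$. By~\eqref{eq: degrees}, the numerator and denominator of~\eqref{eq: coordinates} have degree at most $(3m+1)2^m$, and degree less than $2^m$ in the brace. The denominator does not depend on $a$. Substitution in~\eqref{eq: frame} therefore gives formulas of degree at most $2(3k+1)2^k+3\le10k2^k$, and of degree less than $2^{k+1}$ in the braces. This proves (1).

Unwinding~\eqref{eq: recurrence} gives an expression of length $2^{O(m)}$ for each $J_I$. The sum in~\eqref{eq: coordinates} has $2^m$ terms, so (2) follows from Lemma~\ref{lem: fan}. For (3), the recurrence~\eqref{eq: recurrence} and Proposition~\ref{prop: resolvent} evaluate~\eqref{eq: coordinates} for a whole group in $O(m4^m)$ operations, and the sizes $m$ add up to $n-3$.
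\end{proof}

\section{Lower bounds for the degree}\label{sec: lower}

The idea of the lower bound is as follows. Fixing $2n-3$ independent squared distances leaves exponentially many polygons. Formulas of degree $\delta$ in $r$ extra inputs describe these polygons by equations of degree $O(\delta)$ in only $r$ unknowns, and B\'ezout's theorem then limits their number.

We begin with the count. Let $E$ be a set of $2n-3$ pairs for which $(x_e)_{e\in E}$ is algebraically independent. We need $2^{n-3}$ noncongruent polygons with the same values on $E$. In the plane, this bound was conjectured by Jackson and Owen, who proved it for planar graphs~\cite{JO1}; see also~\cite{Gr}. We use it only as a tool, but we need it for every $E$, so we include a proof. The proof studies polygons close to a great circle. It is modelled on the use of tangential projections to bound secant degrees from below, as in~\cite{CR}.

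Orient the edges of $E$, and let
\[
L=\{(z_i-z_j)_{ij\in E}: z\in\C^n\}\subset\C^E .
\]
For $E'\subseteq E$, let $\rho(E')$ be the dimension of the projection of $L$ to $\C^{E'}$. This is the number of vertices of the graph $E'$ minus the number of its components. By algebraic independence, a component with $v\ge2$ vertices has at most $2v-3$ edges. Hence
\begin{equation}\label{eq: sparse}
|E'|\le2\rho(E')-1\qquad(\varnothing\ne E'\subseteq E).
\end{equation}
In particular, the graph $E$ is connected and spans all $n$ vertices, and $\dim L=n-1$. We multiply and divide vectors in $\C^E$ coordinatewise.

\begin{lemma}\label{lem: isolated}
There is a vector $u\in L$ with no zero coordinate such that the only $h\in L$ with $h^2/u\in L$ are the scalar multiples of $u$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $u\in L$ with no zero coordinate there is a nonconstant vector $\lambda=h/u$ with
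\begin{equation}\label{eq: slopes}
\lambda u\in L,\qquad\lambda^2u\in L.
\end{equation}
Sort the pairs $(u,\lambda)$ by the partition of $E$ into level sets of $\lambda$. There are finitely many partitions. So for one of them, say $E=E_1\sqcup\dots\sqcup E_p$ with $p\ge2$, some irreducible variety of such pairs projects dominantly to $L$. By generic smoothness, it has a smooth point $(u,\lambda)$ at which the differential of the projection is onto.

Let $\mathcal C\subseteq\C^E$ be the $p$-dimensional algebra of vectors constant on each $E_j$. It consists of the polynomials in $\lambda$. Differentiating~\eqref{eq: slopes}, we find that for every $\dot u\in L$ there is a $\dot\lambda\in\mathcal C$ with
\begin{equation}\label{eq: tangent}
\lambda\dot u+\dot\lambda u\in L,\qquad
\lambda^2\dot u+2\lambda\dot\lambda u\in L.
\end{equation}
Put $\mathcal B=\{a\in\mathcal C:au\in L\}$ and $q=\dim\mathcal B$. Note that $1,\lambda,\lambda^2\in\mathcal B$.

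The first condition in~\eqref{eq: tangent} shows that $L+\mathcal Cu$ is stable under multiplication by $\lambda$, and hence by all of $\mathcal C$. It therefore contains the projection of $L$ to each $\C^{E_j}$, and
\begin{equation}\label{eq: first}
\sum_j\rho(E_j)\le\dim(L+\mathcal Cu)=(n-1)+p-q.
\end{equation}

Next take $\dot u=au$ with $a\in\mathcal B$. By~\eqref{eq: tangent}, both $b=\lambda a+\dot\lambda$ and $\lambda^2a+2\lambda\dot\lambda=2\lambda b-\lambda^2a$ lie in $\mathcal B$. Thus $\lambda^2\mathcal B\subseteq\mathcal B+\lambda\mathcal B$. So $\mathcal B+\lambda\mathcal B$ is stable under multiplication by $\lambda$. As it contains $1$, it equals $\mathcal C$. The surjection $\mathcal B\oplus\mathcal B\to\mathcal C$ given by $(a,b)\mapsto a-\lambda b$ kills the independent vectors $(\lambda,1)$ and $(\lambda^2,\lambda)$, so
\begin{equation}\label{eq: second}
p\le2q-2.
\end{equation}
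Combining~\eqref{eq: sparse}, \eqref{eq: first} and~\eqref{eq: second} gives the contradiction
\[
2n-3=\sum_j|E_j|\le2\sum_j\rho(E_j)-p\le2(n-1)+p-2q\le2n-4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: many}
There is a nonempty subset of $\C^E$, open in the usual topology, each point of which is the value of $(x_e)_{e\in E}$ at polygons with at least $2^{n-3}$ different Gram matrices.
\end{lemma}

\begin{proof}
Relabel so that $12\in E$. We identify $L$ with the space of vectors $z\in\C^n$ having $z_1=0$, and write $z_e=z_i-z_j$ for $e=ij$. Take $u$ from Lemma~\ref{lem: isolated}. The subspace $L'=\{h\in L:h_2=0\}$ is a complement to $\C u$. For $(v,h)\in L\times L'$ and a small parameter $\tau$, consider the polygon
\[
A_i=(\cos\varphi_i\cos\theta_i,\ \cos\varphi_i\sin\theta_i,\ \sin\varphi_i),
\qquad\theta_i=\tau u_i+\tau^3v_i,\quad\varphi_i=\tau^2h_i.
\]
For $e=ij$ we have
\begin{align*}
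x_e&=4\sin^2\tfrac{\varphi_i-\varphi_j}2+4\cos\varphi_i\cos\varphi_j\sin^2\tfrac{\theta_i-\theta_j}2\\
&=4\sin^2\tfrac{\tau u_e}2+\tau^4(2u_ev_e+h_e^2)+O(\tau^6).
\end{align*}
So the maps
\[
\Psi_\tau:L\times L'\to\C^E,\qquad
\Psi_\tau(v,h)=\Bigl(\frac{x_e-4\sin^2(\tau u_e/2)}{\tau^4u_e}\Bigr)_{e\in E}
\]
extend holomorphically to $\tau=0$, with $\Psi_0(v,h)=2v+h^2/u$.

The map $L'\to\C^E/L$ sending $h$ to $h^2/u$ is a homogeneous quadratic map between spaces of dimension $n-2$. Its only zero is $h=0$, by Lemma~\ref{lem: isolated}. By B\'ezout's theorem, a generic point has $2^{n-2}$ preimages, and the differential is invertible at each of them. The same then holds for $\Psi_0$, since $v$ is determined by $h$ and the value of $\Psi_0$. By the implicit function theorem, for small $\tau\ne0$ every point of some nonempty open subset of $\C^E$ has at least $2^{n-2}$ preimages under $\Psi_\tau$, all lying in a bounded set independent of $\tau$.

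It remains to check that, for small $\tau$, at most two of these preimages share a Gram matrix. The point $A_1$ is fixed. The point $A_2$ lies on the equator, and $\theta_2=\tau u_2+O(\tau^3)$ with $u_2\ne0$, so $\theta_2$ is determined by $g_{12}=\cos\theta_2$. Scalar products with $A_1$ and $A_2$ then determine the first two coordinates of every vertex. The Gram matrix now determines all products $\sin\varphi_i\sin\varphi_j$, and hence the third coordinates up to a common sign. Since the angles are small, it determines $(v,h)$ up to the sign of $h$.
\end{proof}

We use B\'ezout's theorem once more, in the following well-known form.

\begin{lemma}[cf.~\cite{He}]\label{lem: bezout}
The common zero set in $\C^r$ of finitely many polynomials of degree at most $d$, where $d\ge1$, has at most $d^{\,r}$ irreducible components.
\end{lemma}

\begin{proof}
Impose the equations one at a time, and consider the sum of $\deg(Y)\,d^{\dim Y}$ over the irreducible components $Y$. It starts at $d^{\,r}$. A new equation either vanishes on $Y$, or cuts $Y$ in components of dimension $\dim Y-1$ and total degree at most $d\deg Y$. So the sum never increases.
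\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Write the list as $f=(y,w)$, where $y$ consists of the independent squared distances. Extend $y$ to an algebraically independent family $(x_e)_{e\in E}$ with $|E|=2n-3$.

The Gram matrices of polygons form an irreducible variety of dimension $2n-3$, so only finitely many of them lie over a generic point of $\C^E$. The polygons at which some $Q_{ij}(f)$ vanishes form an $\Aut(\bfS)$-invariant subvariety of dimension at most $2n-1$. All orbits have dimension $3$, except for the finitely many in which all vertices agree up to sign. So the image of this subvariety in $\C^E$ has dimension at most $2n-4$. By Lemma~\ref{lem: many}, we can therefore choose $\xi\in\C^E$ such that:
\begin{itemize}
\item the set $\mathcal G$ of Gram matrices of polygons with $(x_e)_{e\in E}=\xi$ is finite, and $|\mathcal G|\ge2^{n-3}$;
\item no $Q_{ij}(f)$ vanishes at any of these polygons.
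\end{itemize}

Give $y$ the value prescribed by $\xi$, and regard $w$ as a free variable in $\C^r$. Wherever all $Q_{ij}(y,w)$ are nonzero, let $g(w)$ be the symmetric matrix with unit diagonal and with entries
\[
g_{ij}(w)=1-\frac{P_{ij}(y,w)}{2Q_{ij}(y,w)}\qquad(i<j).
\]
Let $Z$ be the set of such $w$ for which $g(w)$ has rank at most $3$ and $g_e(w)=1-\xi_e/2$ for all $e\in E$. A $4\times4$ minor involves $16$ entries, so clearing its denominators gives a polynomial in $w$ of degree at most $16\delta$. The conditions indexed by $E$ give polynomials of degree at most $\delta$. Thus $Z$ is Zariski open in a set of the kind considered in Lemma~\ref{lem: bezout}, and has at most $(16\delta)^r$ irreducible components.

The regular map $w\mapsto g(w)$ sends $Z$ into the finite set $\mathcal G$, so it is constant on each component. It is also onto $\mathcal G$: given a polygon with $(x_e)_{e\in E}=\xi$, its own measurements $w$ form a point of $Z$, and $g(w)$ is its Gram matrix. Hence $2^{n-3}\le(16\delta)^r$.
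\end{proof}

\begin{corollary}\label{cor: lower}
Suppose that a complete list has $2n-3+r$ members, $r\ge1$, of which all but $r'$ are squared distances. Then any formulas for it have degree at least $\frac1{16}2^{(n-3)/(r+r')}$, and some $x_{ij}$ has no expression of smaller length. In particular, with $k=\lceil(n-3)/r\rceil$,
\[
\ell(n,r)\ge\delta(n,r)\ge2^{k-5}.
\]
\end{corollary}

\begin{proof}
The list generates a field of transcendence degree at least $2n-3$. So it contains $2n-3-r'$ algebraically independent squared distances, if this number is positive, and in any case Theorem~\ref{thm: C} applies with at most $r+r'$ extra measurements. By induction on $\ell$, an expression of length $\ell$ can be written as $P(f)/Q(f)$ with $\deg P,\deg Q\le\ell$ and $Q(f)\not\equiv0$. This gives the statements about length. For the last inequality, take $r'=0$ and note that $(n-3)/r>k-1$.
\end{proof}

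Together with Theorem~\ref{thm: upper}, this proves Theorem~\ref{thm: B}.

\begin{remark}\label{rem: limits}
Some restriction on the measurements is needed for a lower bound of this kind. Indeed, write each $A_i$ with $i\ge3$ in the basis $A_1,A_2,A_1\times A_2$, and project the sphere from $A_1$. This gives two rational invariants for each such $i$, which together with $x_{12}$ express all distances by formulas of bounded length. If we measure $x_{12}$, a common denominator of these $2n-4$ invariants, and the corresponding numerators, we obtain a complete list with $2n-2$ members and bounded formulas. However, these measurements involve all the vertices at once.

We do not know whether a bound $2^{\Omega(n/r)}$ holds for all lists of $2n-3+r$ measurements of the two types $x_{ij}$ and $S^K$. Corollary~\ref{cor: lower} gives it only when $O(r)$ of them are of the second type. We also note that our lower bounds concern degree and length. They do not imply an exponential bound on the number of operations in an algorithm that reuses intermediate results.
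\end{remark}

\end{document}
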